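\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{topsep=0.2em, itemsep=0.2em, leftmargin=2.4em}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\Flux}{\mathrm{Flux}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[The Jenkins--Serrin theorem via level curves]{The Jenkins--Serrin theorem in Killing submersions via level curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

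\begin{document}

\begin{abstract}
We give a short proof of the theorem of Del Prete, Manzano and Nelli on minimal graphs with finite or infinite boundary values in a Killing submersion. Under the Jenkins--Serrin conditions, the sides with value $+\infty$ form the only shortest chain in their homology class modulo $2$, apart from the sides with value $-\infty$ when there are no finite data. By the coarea formula, every long interval of heights contains a level curve of the approximating graphs that is almost as short. These two facts give an a priori height estimate on the whole domain. Divergence lines, Scherk barriers, curvature estimates and the Plateau problem are not needed.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simple proof of the Jenkins--Serrin theorem in $3$-manifolds with a Killing vector field. Jenkins and Serrin~\cite{JS} characterized, by inequalities between the side lengths of inscribed polygons, the bounded plane domains that carry a minimal graph with value $+\infty$ on a union $A$ of boundary segments, value $-\infty$ on another such union $B$, and continuous values on the remaining convex arcs $C$. Their theorem was extended to $\mathbb H^2\times\R$ by Nelli and Rosenberg~\cite{NR}, and to products $M\times\R$ by Pinheiro~\cite{Pin}, by Mazet, Rodr\'iguez and Rosenberg~\cite{MRR}, and by Eichmair and Metzger~\cite{EM}.

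Each of these spaces is the total space of a \emph{Killing submersion} $\pi:\E\to M$, that is, a Riemannian submersion onto a surface along the orbits of a nowhere vanishing Killing field $\xi$. Del Prete, Manzano and Nelli~\cite[Thm.~6.4]{DMN} proved that the theorem holds in every Killing submersion once lengths are measured in the metric $\mu^2\df s_M^2$, where $\mu=\|\xi\|$. The domain may have any finite topology, reentrant corners and closed geodesics in its boundary. This is the result we reprove, as Theorem~\ref{thm:JS}.

The hard part is existence. One solves the Dirichlet problem with the data truncated at $\pm n$ and has to show that the solutions $u_n$ converge. The usual strategy is to describe the set where they fail to converge and to find there a polygon that violates the hypotheses. In~\cite{DMN} this is done with the divergence lines of Mazet~\cite{Mazet,MRR}, which may be uncountably many and must be made disjoint, sorted into isotopy classes and ordered. In products, Eichmair and Metzger use limits of almost minimizing boundaries. In Euclidean space, Massari~\cite{Massari} and Giusti~\cite[Ch.~16]{Giusti} use Miranda's generalized solutions~\cite{Miranda}.

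We estimate $u_n$ directly. The argument has three steps.
\begin{enumerate}
\item The flux field $X_u$ of a minimal graph satisfies $|\nabla u|\le\langle X_u,\nabla u\rangle+c_0$ for a fixed constant $c_0$. By the coarea formula, the level curves of $u_n$ in a long interval of heights are, on average, hardly longer than the flux across $A$. This flux is at most the length of $A$.
\item These level curves are homologous to $A$ modulo $2$. Under the Jenkins--Serrin conditions, a shortest chain in this class must be $A$, or possibly $B$ if $C=\emptyset$. This is an elementary fact about geodesics.
\item So every long interval of heights contains a level curve that stays close to $A$ or to $B$. Hence $u_n$ cannot have large oscillation on a compact connected set.
\end{enumerate}
The resulting upper bound holds up to $B\cup C$, and the lower bound up to $A\cup C$. For this reason one explicit bounded barrier replaces the Scherk graphs and minimal annuli of~\cite{DMN}. The cases $C=\emptyset$ and $C\neq\emptyset$ are treated together, and the data on $C$ may be unbounded.

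The closest antecedent is the work of Massari and Giusti. Reading the Jenkins--Serrin conditions as a uniqueness statement for a perimeter minimization problem is their idea, and step (2) is a version of it for curves in a surface. The coarea formula is also a standard tool in their theory. They apply the uniqueness to the set where a generalized limit is infinite, whereas we apply it to level curves of smooth solutions and get pointwise bounds before passing to a limit. Necessity and uniqueness follow the flux arguments of~\cite{JS}. The other auxiliary results are adaptations of classical ones and are credited where they appear. We prove them from textbook elliptic theory~\cite{GT} and surface theory, so that no result of~\cite{DMN} is used.

Section~\ref{sec:killing} fixes the notation. Sections~\ref{sec:convergence} and~\ref{sec:dirichlet} contain the gradient estimate and the Dirichlet problem with bounded data. In Section~\ref{sec:JS} we state the theorem and prove necessity and uniqueness. Existence is proved in Section~\ref{sec:level}, and Section~\ref{sec:remarks} comments on the hypotheses.

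\section{Preliminaries on Killing submersions}\label{sec:killing}

As in~\cite{DMN}, the manifolds $\E$ and $M$ are connected and oriented, $\xi$ is complete, and the fibers have infinite length. We fix a relatively compact connected open set $\Omega\subset M$ and a smooth section $F_0$ over a neighborhood of $\overline\Omega$.

\subsection{The minimal surface equation}
The flow of $\xi$ starting at $F_0$ defines a vertical coordinate $t$ such that $\xi=\partial_t$ and the metric of $\E$ is
\begin{equation}\label{eq:metric}
\df s_M^2+\mu^2(\df t-\theta)^2
\end{equation}
for some $1$-form $\theta$ on the base. Only the values of $\df s_M^2$, $\mu$ and $\theta$ near $\overline\Omega$ matter. We enclose $\overline\Omega$ in the interior of a compact connected subsurface, double it if it has boundary, and extend these three objects with a partition of unity. Thus we may assume that \emph{$M$ is closed and $\E=M\times\R$ has the metric~\eqref{eq:metric}}.

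\emph{From now on, all metric notions in $M$ refer to the $\mu$-metric $\mu^2\df s_M^2$.} We write $|\cdot|$ for norms, lengths and areas, and $c$ for positive constants that may change from line to line. Let $Z$ be the vector field dual to $\theta$ and $\rho=\mu^{-2}$. For a function $u$ on an open subset of $M$, put
\[
W_u=\sqrt{\rho^2+|\nabla u-Z|^2},\qquad X_u=\frac{\nabla u-Z}{W_u}.
\]
The graph $t=u$ has metric $\df s_M^2+\mu^2(\df u-\theta)^2$, whose area element is $W_u$ times that of the $\mu$-metric. Therefore the graph is minimal if and only if
\begin{equation}\label{eq:mse}
\Div X_u=0,
\end{equation}
in which case we call $u$ a \emph{solution}. If $N$ is the upward unit normal, the angle function is $\nu=\langle N,\xi\rangle=1/(\mu W_u)$. The change $(u,\theta)\mapsto(-u,-\theta)$ preserves~\eqref{eq:mse}, and we refer to it by the words \emph{by symmetry}.

Besides $|X_u|<1$, we need two pointwise inequalities. Since $W_u$ is a strictly convex function of $\nabla u$ with derivative $X_u$,
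\begin{equation}\label{eq:monotone}
\langle X_u-X_v,\nabla u-\nabla v\rangle\ge0,\quad\text{with equality only where }\nabla u=\nabla v.
\end{equation}
Since $\langle X_u,\nabla u\rangle=W_u-\rho^2/W_u+\langle X_u,Z\rangle$, we also have
\begin{equation}\label{eq:key}
|\nabla u|\le\langle X_u,\nabla u\rangle+c_0,\qquad c_0=\max_M(\rho+2|Z|).
\end{equation}

Equation~\eqref{eq:mse} is quasilinear and elliptic, and its coefficients do not depend on $u$. So the following standard facts apply.
\begin{enumerate}[label=(E\arabic*),leftmargin=3em]
\item If $\Div X_u\ge\Div X_v$ on a connected open set, then $u-v$ does not attain its maximum there unless it is constant~\cite[Chs.~3 and~10]{GT}.
\item A $\mathcal C^1$ bound for a solution gives interior $\mathcal C^k$ bounds for all $k$. They hold up to the boundary for solutions in $\mathcal C^2$ of a smooth compact domain with smooth boundary values~\cite[Chs.~6 and~13]{GT}.
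\end{enumerate}

\subsection{Domains with convex sides}
We say that $\Omega$ has \emph{convex sides} if $\partial\Omega$ is the disjoint union of a finite set $V$ of \emph{vertices} and finitely many \emph{sides}, as follows. Each side is an embedded $\mathcal C^2$ curve of finite length, either closed or an open arc, and $V$ is the set of endpoints of these arcs. The domain lies on one side of each of these curves, and their geodesic curvature with respect to the inner normal is nonnegative. The angles at the vertices are arbitrary.

Let $d$ be the signed distance to $\partial\Omega$, positive in $\Omega$. Near a point of a side, $d$ is $\mathcal C^2$, and $\Delta d\le0$ on the side. The derivative of $\Delta d$ along normal geodesics is bounded by the Riccati equation, so near that point
\begin{equation}\label{eq:distance}
\Delta d\le c|d|.
\end{equation}

\begin{lemma}\label{lem:geodesics}
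Let $\Omega$ have convex sides.
\begin{enumerate}[label=\emph{(\arabic*)}]
\item An open geodesic arc in $\overline\Omega\sm V$ that meets a side is contained in that side.
\item If two points of $\overline\Omega$ are close enough to a given $q\in\overline\Omega\sm V$, then the minimizing geodesic between them lies in $\overline\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y$ be the restriction of $d$ to a unit speed geodesic near a side. By~\eqref{eq:distance}, $y''=(1-y'^2)\Delta d\le c|y|$. If $y\ge0$ and $y(0)=0$, Taylor's formula gives $\max y\le c\delta^2\max y$ on $[-\delta,\delta]$. So $y$ vanishes near $0$, and (1) follows by connectedness. If $y\ge0$ at the ends of an interval of length $\delta$ and $y$ has a minimum $y_0<0$ inside, the expansion at the minimum gives $0\le y_0+c\delta^2|y_0|$. This is false for small $\delta$, which proves (2).
\end{proof}

\section{Convergence of minimal graphs}\label{sec:convergence}

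The next estimate is proved by Korevaar's method~\cite{Korevaar}, which was applied to Killing graphs in~\cite{DLR}. Its constant is uniform when $\theta$ is replaced by $s\theta$, $0\le s\le1$.

\begin{lemma}\label{lem:gradient}
Let $O\subset M$ be open, and let $D$ be a disk centered at $p\in O$ whose radius $r$ is less than the injectivity radius. Let $u\in\mathcal C^1(\overline{O\cap D})$ be a solution in $O\cap D$ with $|u|\le m$, and with $|\nabla u|\le m$ on the possibly empty set $\partial O\cap D$. Then $|\nabla u(p)|\le c(m,r)$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the graph of $u$ and
\[h(x,t)=1-\frac{\dist(x,p)^2}{r^2}+\frac{t-m}{4m}.\]
On $\Sigma$ we have $h\le1$, with $h\ge\frac12$ over $p$ and $h\le0$ over $\partial D$. The ambient gradient $\overline\nabla h$ and Hessian of $h$ are bounded, so $|\Delta_\Sigma h|\le c$ by minimality. As $\xi$ is Killing, $\nu$ satisfies the Jacobi equation $\Delta_\Sigma\nu=-(|\mathrm{II}|^2+\mathrm{Ric}(N,N))\nu\le c\nu$.

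For $k>0$, let $\lambda>0$ be the maximum of $(e^{kh}-1)/\nu$ on $\overline\Sigma$, attained at a point $q$. If $q$ lies over $\partial O\cap D$, then $\nu(q)$ has a positive lower bound by hypothesis. Otherwise $q$ is an interior maximum of $e^{kh}-1-\lambda\nu$, so at $q$
\[e^{kh}\bigl(k^2|\nabla_\Sigma h|^2+k\Delta_\Sigma h\bigr)\le c\lambda\nu\le ce^{kh}.\]
Thus $|\nabla_\Sigma h(q)|^2\le c(1+k)/k^2$. On the other hand, $\frac1{4m}=\langle\overline\nabla h,\xi\rangle\le c|\nabla_\Sigma h|+c\nu$. Fixing $k$ large in terms of $m$ and $r$, we again get a positive lower bound for $\nu(q)$. Hence $\lambda\le e^k/\nu(q)$ is bounded, and $\nu\ge(e^{k/2}-1)/\lambda$ over $p$.
\end{proof}

Together with (E2), this gives the following.

\begin{corollary}[Compactness]\label{cor:compactness}
A locally uniformly bounded sequence of solutions has a subsequence that converges smoothly on compact subsets to a solution.
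\end{corollary}

As in~\cite{DMN}, it is convenient to measure heights from a minimal section. The next lemma is due to Lerma and Manzano~\cite[Thm.~3.6]{LM}. We prove it by the continuity method and Stampacchia's truncation argument.

\begin{lemma}\label{lem:section}
There is a solution on the whole closed surface $M$.
\end{lemma}

\begin{proof}
Replace $Z$ by $sZ$ with $s\in[0,1]$. For $s=0$, constants are solutions. The linearization of~\eqref{eq:mse} is $v\mapsto\Div(T\nabla v)$ with $T$ symmetric and positive definite, an isomorphism between H\"older spaces of functions with zero mean. So the set of $s$ for which a solution exists is open. By Corollary~\ref{cor:compactness}, it is closed provided that solutions have uniformly bounded oscillation.

Add a constant to a solution $u$ so that $\{u>0\}$ and $\{u<0\}$ have area at most $\frac12|M|$. For $t\ge0$, let $v=(u-t)^+$, $a(t)=|\{u>t\}|$ and $y(t)=\int_Mv$. Since $\int_M\langle X_u,\nabla v\rangle=0$, inequality~\eqref{eq:key} gives $\int_M|\nabla v|\le c_0a$. The Sobolev--Poincar\'e inequality $\|v\|_{L^2}\le c\int_M|\nabla v|$ holds because $v$ vanishes on half of $M$. Hence
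\[y\le a^{1/2}\|v\|_{L^2}\le ca^{3/2}=c(-y')^{3/2}\quad\text{for almost every }t.\]
So $y(0)\le c|M|^{3/2}$, and $y^{1/3}$ decreases at a definite rate until it vanishes. This bounds $u$ from above, and from below by symmetry.
\end{proof}

We take the graph of this solution as the new zero section, which only subtracts a fixed smooth function from all heights. Hence, \emph{constants are solutions from now on}.

\section{The Dirichlet problem with finite boundary values}\label{sec:dirichlet}

In this section $\Omega$ has convex sides and $\partial\Omega\neq\emptyset$. For $U\subset\overline\Omega$, let $\partial'U$ be the boundary of $U$ relative to $\overline\Omega$. We use the logarithmic barrier of Serrin~\cite{Serrin}, see also~\cite[Ch.~14]{GT}.

\begin{lemma}[Local barriers]\label{lem:barrier}
Let $q\in\partial\Omega\sm V$, $\phi\in\mathcal C^2(M)$ and $m>0$. For every small $r>0$ there are a compact neighborhood $U$ of $q$ in $\overline\Omega$, within distance $r$ of $q$, and a function $w\in\mathcal C^2(U)$ such that
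\[w(q)=\phi(q),\qquad w\ge\phi\ \text{ and }\ \Div X_w<0\ \text{ in }U,\qquad w\ge m\ \text{ on }\partial'U.\]
\end{lemma}

We call $w$ an \emph{upper barrier}. By symmetry there is also a \emph{lower barrier}, with the inequalities reversed and $-m$ in place of $m$.

\begin{proof}
Add to $\phi$ a positive multiple of $\dist(\cdot,q)^2$ to get a function $\phi_1$ that is at least $m$ at distance $r$ from $q$. For $\lambda\ge1$ and $k>0$, define
\[w=\phi_1+\psi(d),\qquad\psi(d)=\lambda^{-1}\log(1+kd),\]
on $U=\{x\in\overline\Omega:\dist(x,q)\le r,\ d(x)\le k^{-1/2}\}$. Given $\lambda$, we take $k$ so large that $\psi'\ge1$ in $U$ and $w\ge m$ on $\partial'U$. Put $G=\nabla w-Z=\psi'\nabla d+\nabla\phi_1-Z$. Since the Hessian of $d$ annihilates $\nabla d$,
\begin{align*}
W_w^3\Div X_w&=W_w^2\Div G-\langle\nabla_GG,G\rangle-\rho\langle\nabla\rho,G\rangle\\
&\le\psi''\bigl(W_w^2-\langle G,\nabla d\rangle^2\bigr)+W_w^2\,\psi'\Delta d+c\psi'^2,
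\end{align*}
where $c$ is independent of $\lambda$ and $k$. Now $\psi''=-\lambda\psi'^2$ and $W_w\le c\psi'$, while $\psi'\Delta d\le c\,d\,\psi'\le c$ by~\eqref{eq:distance}. The right-hand side is thus at most $(c-\lambda\rho^2)\psi'^2$, which is negative for large $\lambda$.
\end{proof}

\begin{theorem}\label{thm:dirichlet}
Let $\varphi:\partial\Omega\sm V\to[-m,m]$ be continuous. There is a solution $u:\Omega\to[-m,m]$ that extends continuously to $\overline\Omega\sm V$ with boundary values $\varphi$.
\end{theorem}

\begin{proof}
Suppose first that $\Omega$ is a small geodesic disk and $\varphi$ is smooth. Consider the solutions in $\mathcal C^2(\overline\Omega)$ with boundary values $s\varphi$, $s\in[0,1]$. They are bounded by $m$ and lie between the barriers for $s\varphi$ at each boundary point, by (E1). The parameters of these barriers can be chosen independently of the point and of $s$. So the gradient is uniformly bounded on $\partial\Omega$, and then on $\Omega$ by Lemma~\ref{lem:gradient}. Since the linearized Dirichlet problem is uniquely solvable, (E2) and the continuity method give a solution for $s=1$. Continuous data on the disk follow by uniform approximation, (E1) and Corollary~\ref{cor:compactness}.

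In general we use Perron's method. Let $\mathcal S$ be the class of continuous $v:\Omega\to[-m,m]$ with $\limsup v\le\varphi$ at the points of $\partial\Omega\sm V$ and such that, on each small closed disk in $\Omega$, $v$ lies below the solution with the same boundary values. It contains $-m$. The function $u=\sup\mathcal S$ is a solution by the argument in~\cite[\S2.8]{GT}, which uses only solvability on disks, (E1) and compactness. Given $q\in\partial\Omega\sm V$ and $\varepsilon>0$, take upper and lower barriers $w^\pm$ for the constants $\varphi(q)\pm\varepsilon$ and the bound $m+1$, in a neighborhood where $|\varphi-\varphi(q)|<\varepsilon$. Every element of $\mathcal S$ lies below $w^+$ by (E1), and $\max\{w^-,-m\}$, extended by $-m$, belongs to $\mathcal S$. So $w^-\le u\le w^+$ near $q$, and $u$ tends to $\varphi(q)$ at $q$.
\end{proof}

\section{The Jenkins--Serrin problem}\label{sec:JS}

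We recall the definitions of~\cite[\S6]{DMN}. Geodesics and lengths are still those of the $\mu$-metric.

\begin{definition}
A \emph{Jenkins--Serrin domain} is a domain $\Omega$ with convex sides, labeled $A_i$, $B_j$ and $C_k$, where the $A_i$ and the $B_j$ are geodesics. We denote the unions of the three families by $A$, $B$ and $C$. Given a continuous function $f:C\to\R$, not necessarily bounded, the \emph{Jenkins--Serrin problem} asks for a solution in $\Omega$ that tends to $+\infty$ at every point of $A$, to $-\infty$ at every point of $B$, and to $f$ on $C$.
\end{definition}

\begin{definition}\label{def:polygon}
An \emph{inscribed polygon} $\mathcal P$ is the boundary of a nonempty connected open subset of $\Omega$, provided that it is a finite disjoint union of closed curves, each of them a geodesic or a broken geodesic with vertices in $V$. We put
\[\alpha(\mathcal P)=|\mathcal P\cap A|,\qquad\beta(\mathcal P)=|\mathcal P\cap B|,\qquad\gamma(\mathcal P)=|\mathcal P|.\]
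\end{definition}

A closed curve may visit a vertex more than once, see Section~\ref{sec:remarks}.

\begin{theorem}[Del Prete--Manzano--Nelli]\label{thm:JS}
Let $\Omega$ be a Jenkins--Serrin domain.
\begin{enumerate}[label=\emph{(\alph*)}]
\item Suppose $C\neq\emptyset$. The Jenkins--Serrin problem is solvable exactly when every inscribed polygon $\mathcal P$ satisfies
\begin{equation}\label{eq:JS}
2\alpha(\mathcal P)<\gamma(\mathcal P)\quad\text{and}\quad2\beta(\mathcal P)<\gamma(\mathcal P).
\end{equation}
It has at most one solution.
\item Suppose $C=\emptyset$. The problem is solvable exactly when $|A|=|B|$ and every inscribed polygon $\mathcal P\neq\partial\Omega$ satisfies~\eqref{eq:JS}. Any two solutions differ by a constant.
\end{enumerate}
\end{theorem}

We call these requirements the \emph{JS-conditions}. If $\partial\Omega=\emptyset$, they hold trivially and the theorem follows from Lemma~\ref{lem:section} and (E1). We assume $\partial\Omega\neq\emptyset$ from now on.

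\subsection{The flux across the boundary}
We define the flux by means of a weak normal trace, in the spirit of~\cite{Anzellotti}. For a solution $u$ in $\Omega$ and $s>0$, consider the following functions on $\Omega$:
\[\chi_s=\min\{(d/s-1)^+,1\},\qquad\omega_s=|\nabla\chi_s|,\qquad\Phi_u^s=-\langle X_u,\nabla\chi_s\rangle.\]
Note that $|\Phi_u^s|\le\omega_s$. Since $\chi_s$ has compact support, every locally Lipschitz function $\zeta$ on $\Omega$ satisfies
\begin{equation}\label{eq:green}
\int_\Omega\chi_s\langle X_u,\nabla\zeta\rangle=\int_\Omega\zeta\,\Phi_u^s.
\end{equation}
As $s\to0$, the measures with density $\omega_s$ converge weakly to arc length on $\partial\Omega$. This is clear in normal coordinates along the sides. No mass concentrates at $V$, because the $2s$-neighborhood of an arc of length $\ell$ has area at most $c(\ell s+s^2)$. For $\zeta\in\mathcal C^\infty(M)$, the left-hand side of~\eqref{eq:green} converges. So the measures with density $\Phi_u^s$ also converge weakly, and their limit has a density $\Phi_u:\partial\Omega\to[-1,1]$ with respect to arc length. Since $V$ has zero length,
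\begin{equation}\label{eq:weak}
\int_\Omega\zeta\,\omega_s\to\int_{\partial\Omega}\zeta,\qquad\int_\Omega\zeta\,\Phi_u^s\to\int_{\partial\Omega}\zeta\,\Phi_u
\end{equation}
for every bounded Borel function $\zeta$ on $\overline\Omega$ that is continuous at the points of $\partial\Omega\sm V$. For a union of sides $S$ we put $\Flux(u,S)=\int_S\Phi_u$, so that $|\Flux(u,S)|\le|S|$.

The next inequality is the basis of the whole proof.

\begin{lemma}\label{lem:coarea}
Let $u$ be a solution that extends to a continuous map $\overline\Omega\sm V\to[-\infty,+\infty]$. For real numbers $a<b$, let $\zeta=\min\{(u-a)^+/(b-a),1\}$. Then
\[\frac1{b-a}\int_a^b\bigl|\Omega\cap\{u=t\}\bigr|\,\df t=\int_\Omega|\nabla\zeta|\le\int_{\partial\Omega}\zeta\,\Phi_u+\frac{c_0|\Omega|}{b-a}.\]
\end{lemma}

\begin{proof}
The equality is the coarea formula. By~\eqref{eq:key}, $|\nabla\zeta|\le\langle X_u,\nabla\zeta\rangle+c_0/(b-a)$ almost everywhere. Multiply by $\chi_s$, integrate, and let $s\to0$ using~\eqref{eq:green} and~\eqref{eq:weak}.
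\end{proof}

Item (2) below is a comparison argument of the kind used for capillary surfaces by Concus and Finn~\cite{CF}.

\begin{lemma}\label{lem:flux}
Let $u$ be a solution in $\Omega$ and let $S$ be a side.
\begin{enumerate}[label=\emph{(\arabic*)}]
\item If $u$ solves the Jenkins--Serrin problem, then $\Phi_u=1$ almost everywhere on $A$ and $\Phi_u=-1$ almost everywhere on $B$.
\item If $\Flux(u,S)=|S|$ and $u$ is bounded below near $q\in S$, then $u$ tends to $+\infty$ at $q$.
\item If $u$ has finite continuous boundary values on $S$, then $|\Flux(u,S)|<|S|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\zeta_k$ be the function of Lemma~\ref{lem:coarea} for $a=k$ and $b=2k$. As $k\to\infty$, it tends to $0$ on $\Omega\cup B\cup C$, and it equals $1$ on $A$. Hence $\limsup\int_\Omega|\nabla\zeta_k|\le\Flux(u,A)$. If $\eta$ is the outer unit normal and $Y$ is a smooth field on $M$ with $|Y|\le1$, then
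\[\int_\Omega|\nabla\zeta_k|\ge\int_\Omega\langle Y,\nabla\zeta_k\rangle=\int_{\partial\Omega}\zeta_k\langle Y,\eta\rangle-\int_\Omega\zeta_k\Div Y\longrightarrow\int_A\langle Y,\eta\rangle.\]
The supremum over $Y$ gives $\Flux(u,A)\ge|A|$. The claim for $B$ follows by symmetry.

(2) Given $k\in\R$, take a lower barrier $w$ on a neighborhood $U$ of $q$ such that $U\cap\partial\Omega\subset S$, $w(q)=k$, and $w\le u-1$ on $\Omega\cap\partial'U$. The function $\zeta=\min\{(w-u)^+,1\}$, extended by zero outside $U$, is locally Lipschitz in $\Omega$. Integrating the divergence of $\chi_s\zeta(X_w-X_u)$ and using~\eqref{eq:monotone}, we obtain
\[\int_U\chi_s\zeta\Div X_w\le\int_U\zeta\langle X_u-X_w,\nabla\chi_s\rangle\le\int_U(\omega_s-\Phi_u^s).\]
The last integral tends to $0$ because $\Phi_u=1$ on $S$. As $\Div X_w>0$, we get $\zeta=0$. Thus $u\ge w$ near $q$, and $k$ was arbitrary.

(3) follows from (2) and its symmetric version.
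\end{proof}

\begin{proposition}\label{prop:necessity}
If the Jenkins--Serrin problem has a solution $u$, then the JS-conditions hold.
\end{proposition}

\begin{proof}
Let $\mathcal P=\partial P$ be an inscribed polygon. By Lemma~\ref{lem:geodesics}, it consists of vertices, whole sides and geodesics contained in $\Omega$. In particular, the characteristic function of $P$ is locally constant near the sides. Apply the divergence theorem to $\chi_sX_u$ on $P$ and let $s\to0$. Arcs that have $P$ on both sides contribute nothing, so
\[\bigl|\Flux(u,\mathcal P\cap\partial\Omega)\bigr|\le\int_{\mathcal P\cap\Omega}|X_u|.\]
By Lemma~\ref{lem:flux},
\[|\alpha(\mathcal P)-\beta(\mathcal P)|\le|\Flux(u,\mathcal P\cap C)|+\int_{\mathcal P\cap\Omega}|X_u|\le\gamma(\mathcal P)-\alpha(\mathcal P)-\beta(\mathcal P).\]
If $\mathcal P$ meets $\Omega\cup C$, the last inequality is strict and~\eqref{eq:JS} follows. Otherwise $\mathcal P=\partial\Omega$ and $C=\emptyset$, and we get $|A|=|B|$.
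\end{proof}

\subsection{Uniqueness of Jenkins--Serrin graphs}

\begin{proposition}\label{prop:uniqueness}
Two solutions $u$ and $v$ of the same Jenkins--Serrin problem differ by a constant, which is zero if $C\neq\emptyset$.
\end{proposition}

\begin{proof}
Let $\zeta=\arctan(u-v)$. By~\eqref{eq:green},
\[\int_\Omega\chi_s\langle X_u-X_v,\nabla\zeta\rangle=\int_\Omega\zeta\,(\Phi_u^s-\Phi_v^s).\]
Split $\overline\Omega$ into three Borel sets that are neighborhoods of $A$, $B$ and $C$. On them, the last integrand is at most
\[\tfrac\pi2(2\omega_s-\Phi_u^s-\Phi_v^s),\qquad\tfrac\pi2(2\omega_s+\Phi_u^s+\Phi_v^s),\qquad2|\zeta|\,\omega_s,\]
respectively. The three integrals tend to $0$ by~\eqref{eq:weak} and Lemma~\ref{lem:flux}, since $\zeta=0$ on $C$. Hence $\nabla u=\nabla v$ by~\eqref{eq:monotone}.
\end{proof}

\section{Level curves}\label{sec:level}

Throughout this section we assume the JS-conditions.

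\subsection{Structure of the shortest cuts}
Chains are taken in $\overline\Omega$ with coefficients in $\Z_2$, and we regard $A$ as the sum of the curves $\overline A_i$. A finite graph embedded in a surface is a subcomplex of some triangulation. So $\overline\Omega$ is a finite polyhedron and a retract of one of its neighborhoods. It follows that short loops are contractible in $\overline\Omega$. It also follows that uniformly close loops, or uniformly close paths with the same endpoints, are homotopic in $\overline\Omega$.

\begin{definition}
A \emph{cut} is a finite, possibly empty, family $\Gamma$ of rectifiable curves in $\overline\Omega$, each of them closed or joining two distinct vertices, such that $\Gamma+A$ is a boundary. Its length $|\Gamma|$ is the sum of the lengths of its curves. A cut is \emph{reduced} if none of its closed curves is contractible in $\overline\Omega$.
\end{definition}

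For instance, $A$ is a cut. Deleting the contractible closed curves of a cut gives a reduced cut.

\begin{proposition}\label{prop:cuts}
Every cut has length at least $|A|$. Any sequence of reduced cuts whose lengths tend to $|A|$ has a subsequence that converges uniformly to a cut $\Gamma$. The image of $\Gamma$ is $\overline A$, or else $C=\emptyset$ and the image is $\overline B$.
\end{proposition}

\begin{proof}
Let $\ell\le|A|$ be the infimum of the lengths of all cuts, and take any sequence of reduced cuts whose lengths tend to $\ell$. The lengths of their curves are bounded away from zero, so the number of curves is bounded. Parametrize them on $[0,1]$ with constant speed. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly. Homotopy classes are preserved and length is lower semicontinuous, so the limit $\Gamma$ is a reduced cut of length $\ell$. It remains to identify $\Gamma$.

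Away from $V$, the curves of any cut of length $\ell$ are geodesics of $M$. Otherwise, Lemma~\ref{lem:geodesics} would allow us to shorten a small subarc within $\overline\Omega$. Moreover, $\Gamma$ does not pass twice through a point $q\notin V$. If it did, we could break both passes at $q$ and reconnect the four ends, joining one end of the first pass to an end of the second that does not point in the opposite direction. Orientations are irrelevant modulo $2$, so the result would be a cut of length $\ell$ with a corner at $q$.

Thus $\Gamma$ is an embedded graph, traversed once, whose edges are closed geodesics or geodesic arcs with ends in $V$. The edges are finitely many because their lengths are bounded away from zero. By Lemma~\ref{lem:geodesics}, each of them is a side or is contained in $\Omega$.

Triangulate $\overline\Omega$ so that $\Gamma\cup\partial\Omega$ is a subcomplex. The cycle $\Gamma+A$ is the boundary of a sum of triangles. Hence $\Gamma+A=\partial E$, where $E$ is a union of components $P_1,\dots,P_k$ of $\Omega\sm\Gamma$. Every edge of $\Gamma$ in $\Omega$ belongs to $\Gamma+A$, so it has $E$ on exactly one side. Therefore the topological boundaries $\partial P_j$ are cycles, and they partition the edges of $\Gamma+A$, all of which are geodesics. An even number of edge ends of $\partial P_j$ meet at each vertex, so each component of $\partial P_j$ can be traversed as one closed curve. This shows that $\partial P_j$ is an inscribed polygon. Finally, $\Gamma=A+\partial E$ gives
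\[|A|\ge|\Gamma|=|A|+\sum_{j=1}^k\bigl(\gamma(\partial P_j)-2\alpha(\partial P_j)\bigr).\]
By the JS-conditions, either $E=\emptyset$ and $\Gamma=A$, or else $C=\emptyset$, $E=\Omega$ and $\Gamma=B$. In both cases $\ell=|A|$.
\end{proof}

\subsection{Existence of Jenkins--Serrin graphs}
By Theorem~\ref{thm:dirichlet}, there are solutions $u_n$, continuous on $\overline\Omega\sm V$, with $|u_n|\le n$ and
\[u_n=n\ \text{ on }A,\qquad u_n=-n\ \text{ on }B,\qquad u_n=\max\{-n,\min\{f,n\}\}\ \text{ on }C.\]
We say that a sequence of sets \emph{accumulates only on} a closed set $F$ if each compact set disjoint from $F$ meets only finitely many of them.

\begin{lemma}\label{lem:levels}
Let $-n\le a_n<b_n\le n$ be given for infinitely many $n$. Assume that $b_n-a_n\to\infty$ and, if $C\neq\emptyset$, that $a_n\to+\infty$.
\begin{enumerate}[label=\emph{(\arabic*)}]
\item $\Flux(u_n,A)\to|A|$ along these values of $n$.
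\item Along a subsequence, there are $t_n\in(a_n,b_n)$ such that the sets $\{u_n=t_n\}$ accumulate only on $A\cup V$, or else $C=\emptyset$ and they accumulate only on $B\cup V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $f$ is bounded on compact subsets of $C$. So, for large $n$, there are radii $\varepsilon_n\to0$ such that $u_n\le a_n$ on $(B\cup C)\sm D_n$, where $D_n$ is the union of the open disks of radius $\varepsilon_n$ centered at the vertices. We can take $\partial D_n$ transverse to the sides. Lemma~\ref{lem:coarea} and Sard's theorem give a level $t_n\in(a_n,b_n)$, regular both for $u_n|_\Omega$ and for $u_n|_{\Omega\cap\partial D_n}$, such that $L_n=\{u_n=t_n\}\sm D_n$ satisfies
\[|L_n|\le\Flux(u_n,A)+|C\cap D_n|+\frac{c_0|\Omega|}{b_n-a_n}=\Flux(u_n,A)+o(1).\]
Here $L_n$ is a compact $1$-manifold contained in $\Omega$, with endpoints on $\partial D_n$.

The compact region $E_n=\{u_n\ge t_n\}\sm D_n$ is bounded by $L_n$, $A\sm D_n$ and finitely many arcs of $\partial D_n$. So $\Gamma_n=A+\partial E_n$ consists of $L_n$, these arcs, and $A\cap D_n$. Every endpoint of these pieces that is not a vertex is shared by exactly two of them, so they join up to form a cut. Let $\Gamma_n^*$ be obtained by deleting its contractible closed curves. By Proposition~\ref{prop:cuts},
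\[|A|\le|\Gamma_n^*|\le|\Gamma_n|\le\Flux(u_n,A)+o(1)\le|A|+o(1).\]
This proves (1). It also shows that $|\Gamma_n^*|\to|A|$, so a subsequence of $\Gamma_n^*$ accumulates as described in (2).

Since $\{u_n=t_n\}\subset\Gamma_n\cup D_n$, it remains to see that the deleted curves accumulate only on $V$. Their total length tends to zero, so it is enough to show that each of them meets $\overline D_n$ for large $n$. One that does not is a short closed component of $L_n$. It bounds a small disk in $M$, which lies in $\Omega$ because it is too small to contain a component of $\partial\Omega$. Then $u_n\equiv t_n$ on this disk by (E1), contradicting the regularity of $t_n$.
\end{proof}

Fix a point $p\in C$ if $C\neq\emptyset$, and a point $p\in\Omega$ otherwise.

\begin{proposition}[Height estimate]\label{prop:height}
The functions $u_n-u_n(p)$ are locally uniformly bounded from above on $\Omega\cup B\cup C$, and from below on $\Omega\cup A\cup C$.
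\end{proposition}

\begin{proof}
By symmetry, it suffices to prove the upper bound. Each point of $\Omega\cup B\cup C$ has a compact connected neighborhood $K$ in this set with $p\in K$. Let $b_n=\max_Ku_n$, and suppose that $b_n-u_n(p)\to\infty$ along a subsequence. Put $a_n=\frac12(b_n+u_n(p))$. If $C\neq\emptyset$, then $u_n(p)=f(p)$ for large $n$, so $a_n\to+\infty$. Lemma~\ref{lem:levels} therefore applies and gives levels $t_n$ with
\[u_n(p)<t_n<\max_Ku_n\le n.\]
All the sets $\{u_n=t_n\}$ meet $K$, so they do not accumulate only on $A\cup V$. Hence $C=\emptyset$ and they accumulate only on $B\cup V$. But then $A\neq\emptyset$, because $|A|=|B|$, and all these sets meet a fixed path in $\Omega\cup A$ from $p$ to $A$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:JS}]
In view of Propositions~\ref{prop:necessity} and~\ref{prop:uniqueness}, only existence is left. Let $v_n=u_n$ if $C\neq\emptyset$, and $v_n=u_n-u_n(p)$ otherwise. In both cases $v_n$ satisfies the bounds of Proposition~\ref{prop:height}. By Corollary~\ref{cor:compactness}, a subsequence converges to a solution $u$ in $\Omega$.

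Let $q\in C$ and $\varepsilon>0$. On a fixed neighborhood of $q$ and for large $n$, the functions $|v_n|$ are bounded by some $m$ and the boundary values of $v_n$ are within $\varepsilon$ of $f(q)$. By (E1), $v_n$ lies between the barriers at $q$ for the constants $f(q)\pm\varepsilon$ and the bound $m$. So does $u$, and hence $u$ tends to $f(q)$ at $q$.

For $\zeta\in\mathcal C^\infty(M)$, equations~\eqref{eq:green} and~\eqref{eq:weak} and dominated convergence give
\[\int_{\partial\Omega}\zeta\,\Phi_{u_n}=\int_\Omega\langle X_{u_n},\nabla\zeta\rangle\longrightarrow\int_\Omega\langle X_u,\nabla\zeta\rangle=\int_{\partial\Omega}\zeta\,\Phi_u.\]
As $|\Phi_{u_n}|\le1$, the boundary integrals converge for all $\zeta\in L^1(\partial\Omega)$. Lemma~\ref{lem:levels} with $a_n=n/2$ and $b_n=n$ now yields $\Flux(u,A)=|A|$. Since $u$ is bounded below near each point of $A$, it tends to $+\infty$ there by Lemma~\ref{lem:flux}. By symmetry, $u$ tends to $-\infty$ on $B$.
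\end{proof}

\section{Further remarks}\label{sec:remarks}

\subsection{Admissibility}
The theorem is stated in~\cite{DMN} for \emph{admissible} domains, in which no convex corner is formed by two of the $A_i$ or by two of the $B_j$. We did not assume this, and it follows from the JS-conditions. Indeed, a short chord across such a corner of $A$ would give a cut shorter than $A$, contrary to Proposition~\ref{prop:cuts}.

\subsection{Polygons that touch themselves}
Neither Definition~\ref{def:polygon} nor~\cite[Def.~6.3]{DMN} asks the closed curves to be simple, and the theorem would be false with that restriction. Let $\E=M\times\R$ be a Riemannian product, where $M=(\R/3\Z)\times\R$ has the metric $r(y)^2\df x^2+\df y^2$, with $r=1$ for $y\le0$ and $r'>0$ for $y>0$. Let $\Omega$ be bounded above by the circle $C_2=\{y=1\}$, and below by the segments $A_1$, $C_1$, $A_2$ that join $(0,0)$, $(1,-2)$, $(2,-2)$, $(3,0)$ in this order. This domain is admissible.

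No edge of an inscribed polygon enters $\{y>0\}$, since $y$ has no local maximum along geodesics there. So the only possible edges are the sides and diagonals of the trapezoid spanned by these four points. A polygon made of disjoint simple curves contains at most one $A_i$, and then it also contains a diagonal, which is longer. Hence it satisfies~\eqref{eq:JS}. However, the boundary of the trapezoid, which passes twice through the vertex $(0,0)=(3,0)$, has $2\alpha=4\sqrt5>2\sqrt5+4=\gamma$. By Proposition~\ref{prop:necessity}, the problem has no solution.

\end{document}
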